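\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbE}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\cut}[1]{\left\lVert #1\right\rVert_{\square}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}

\title{\Large\bf Sharp linear stability for rooted $F$-densities}
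\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a graph with $m\ge1$ edges and clique number $\omega$. Li and Liu proved that a graphon $W$ is constant if every edge-rooted density of $F$ in $W$ is a positive constant. We show that the average $R_F^W$ of these densities already controls $W$, linearly and in the cut norm:
\[
  \cut{W-p}\le C_F\,p^{-4m^2}\cut{R_F^W-p^m}
\]
for every graphon $W$ and every $p\in(0,1]$. For the triangle this answers the question of Reiher and Schacht whether their two-set theorem holds with polynomial bounds. When the error is below a fixed power of $p$, we improve the factor to $C_F\,p^{3-m-\omega}$ and prove that this is optimal for every $F$. The restriction on the error cannot be removed, even for the triangle, and the average cannot in general be replaced by a single edge. The first inequality also holds for uniform hypergraphs. Its proof compares the Gibbs measure of $W$ with the Gibbs measure of $R_F^W$.
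\end{abstract}

\section{Introduction}

Since the work of Chung, Graham, and Wilson~\cite{CGW}, many conditions on subgraph counts have been shown to characterize quasirandom graphs. Each characterization raises a quantitative question: how accurate must the counts be to guarantee a given edge discrepancy? Proofs through the regularity lemma give very weak answers, and proofs through compactness of the space of graph limits~\cite{LovaszBook} give none. We answer this question for counts rooted at an edge.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. Let $F=(V,E)$ be a graph with $m\ge1$ edges. For an ordered pair $(a,b)$ with $ab\in E$, the \emph{edge-rooted density} is
\[
  r_{ab}^W(x,y)\coloneqq\int\prod_{ij\in E}W(z_i,z_j)\prod_{i\in V\setminus\{a,b\}}dz_i,
  \qquad\text{where } z_a=x \text{ and } z_b=y.
\]
Its integral is the homomorphism density $t(F,W)$. We work with the \emph{averaged rooted density}
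\[
  R_F^W\coloneqq\frac1{2m}\sum_{(a,b)\colon ab\in E}r_{ab}^W,
\]
and we measure errors in the \emph{cut norm}
\[
  \cut{h}\coloneqq\sup_{\varphi,\varphi'\colon[0,1]\to[-1,1]}\left|\int h(x,y)\varphi(x)\varphi'(y)\,dxdy\right|.
\]
Restricting the supremum to indicator functions changes it by a factor of at most $4$.

Reiher and Schacht~\cite{ReiherSchacht} proved that for all $p\in(0,1]$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If an $n$-vertex graph has $p^3|X||Y|n\pm\eta n^3$ ordered triangles in $X\times Y\times V(G)$ for all vertex sets $X$ and $Y$, then it has $p|X||Y|\pm\varepsilon n^2$ ordered edges in every $X\times Y$. Their proof gives a tower-type bound on $\eta^{-1}$. In \cite[Section~5]{ReiherSchacht} they describe an argument of L.~M.~Lov\'asz that gives $\eta^{-1}=2^{(\varepsilon p)^{-\Theta(1)}}$, and they ask whether $\eta$ can be taken polynomial in $\varepsilon$ and $p$. They also ask whether two sets suffice for larger cliques, that is, whether every clique is \emph{$2$-forcing}.

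Li and Liu~\cite{LiLiu} settled the second question. Their main theorem states that if \emph{every} $r_{ab}^W$ is constant, then $t(F,W)=0$ or $W$ is constant. They also prove a stability estimate, in which $W$ is bounded away from zero, the rooted errors are measured in $L^1$, and $\norm{W-p}_1$ is bounded by a multiple of the square root of the total error. The lower bound on $W$ excludes finite graphs, and their passage to finite graphs uses compactness. Our first result needs only one rooted density, measures it in the weaker cut norm, has no lower bound on $W$, and is linear.

\begin{theorem}\label{thm:main}
Let $F$ be a graph with $m\ge1$ edges. There is $C=C(F)$ such that, for every graphon $W$ and every $p\in(0,1]$,
\[
  \cut{W-p}\le Cp^{-4m^2}\cut{R_F^W-p^m}.
\]
The same inequality holds with the $L^1$ norm on both sides. In particular, if $R_F^W$ is constant, then $t(F,W)=0$ or $W$ is constant.
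\end{theorem}

We can also determine the correct power of $p$ when the error is small. It depends on the clique number of $F$.

\begin{theorem}\label{thm:sharp}
Let $F$ be a graph with $m\ge1$ edges and clique number $\omega$. There are $c,C>0$, depending only on $F$, such that the following hold for every $p\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Every graphon $W$ with $\cut{R_F^W-p^m}\le cp^C$ satisfies
  \[
    \cut{W-p}\le Cp^{3-m-\omega}\cut{R_F^W-p^m}.
  \]
  \item There are graphons $W_n$ for which $\eta_n\coloneqq\max_{ab\in E(F)}\cut{r_{ab}^{W_n}-p^m}$ is positive and tends to zero, and
  \[
    \cut{W_n-p}\ge cp^{3-m-\omega}\eta_n.
  \]
\end{enumerate}
\end{theorem}

Thus the bound in (i) is optimal up to the constant $C$, and it stays optimal if every rooted density is controlled separately.

We next state the consequence for finite graphs. For $X,Y\subseteq V(G)$, let $K_s(X,Y;G)$ count the ordered $s$-tuples $(v_1,\ldots,v_s)$ that span a clique and have $v_1\in X$ and $v_2\in Y$. Write $e_G(X,Y)\coloneqq K_2(X,Y;G)$.

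\begin{corollary}\label{cor:clique}
Let $s\ge2$ and $m=\binom s2$. There are $c,C>0$, depending only on $s$, with the following property. If $p\in(0,1]$ and an $n$-vertex graph $G$ satisfies
\[
  \bigl|K_s(X,Y;G)-p^m|X||Y|n^{s-2}\bigr|\le\eta n^s
  \qquad\text{for all }X,Y\subseteq V(G),
\]
then $\bigl|e_G(X,Y)-p|X||Y|\bigr|\le Cp^{-4m^2}\eta n^2$ for all $X,Y\subseteq V(G)$. If $\eta\le cp^C$, then $p^{-4m^2}$ can be replaced by $p^{3-m-s}$.
\end{corollary}

The case $s=3$ answers the quantitative question of Reiher and Schacht. One can always take $\eta=c\,\varepsilon p^{36}$, and one can take $\eta=c\,\varepsilon p^3$ once $\varepsilon$ is below a fixed power of $p$.

Linear bounds were previously known under hypotheses that restrict \emph{all} vertices of $F$. Simonovits and S\'os~\cite{SimonovitsSos} showed that correct counts of $F$ inside every vertex subset force quasirandomness. Conlon, Fox, and Sudakov~\cite{CFS} made this linear for cliques, and He~\cite{He} proved a linear bound for general $F$ when a separate set is prescribed for each vertex. Recently Yue~\cite{Yue} proved a linear bound in the Simonovits--S\'os theorem for every $F$. That proof combines a local estimate with a threshold from the earlier theory, and it does not give a constant polynomial in $1/p$. For cliques, each of these hypotheses implies the two-set hypothesis of Corollary~\ref{cor:clique}, up to a constant factor in the error.

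Two natural strengthenings of our theorems are false. Li and Liu observe that one rooted density suffices when $F$ is edge-transitive, and they leave single edges of other graphs untreated. The next statement shows that the average in Theorem~\ref{thm:main} cannot be replaced by an arbitrary edge.

\begin{proposition}\label{prop:single}
Suppose that the edge $ab$ crosses fewer than half of the maximum cuts of $F$. Then there is a nonconstant graphon $W$, bounded away from zero, for which $r_{ab}^W$ is constant.
\end{proposition}

For example, this applies to the edge shared by the two triangles of $K_4$ minus an edge. One might also hope that the sharp bound of Theorem~\ref{thm:sharp}(i) holds for all errors, which for the triangle would give $\eta=c\,\varepsilon p^3$ in every case. This fails even when the relative error is small.

\begin{proposition}\label{prop:range}
For every $\rho\in(0,1/4]$ there are $p\in(0,1]$ and a graphon $W$ with
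\[
  \cut{R_{K_3}^W-p^3}\le3\rho^2p^3
  \qquad\text{and}\qquad
  \cut{W-p}\ge\rho/3.
\]
\end{proposition}

We do not determine the best exponent that is valid for all errors. It lies between $m+\omega-3$ and $4m^2$. We also do not classify the edges for which a single rooted equation suffices.

Theorem~\ref{thm:main} is a special case of a statement about $k$-uniform hypergraphs. We use the same coordinates as Li and Liu; see also Elek and Szegedy~\cite{ElekSzegedy}. Let $\calA_k$ be the family of nonempty proper subsets of $[k]$. A \emph{kernel} is a bounded measurable real function on $[0,1]^{\calA_k}$. It is \emph{symmetric} if it is invariant under the action of $S_k$ on $\calA_k$, and a \emph{hypergraphon} is a symmetric kernel with values in $[0,1]$. The cut norm of a kernel is
\[
  \cut{h}\coloneqq\sup\left|\int h\,\varphi_1\cdots\varphi_k\right|,
\]
where $\varphi_i$ takes values in $[-1,1]$ and depends only on the coordinates $x_A$ with $i\notin A$.

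Let $H=(V,E)$ be a $k$-uniform hypergraph with $m$ edges. Take independent uniform variables $X_B\in[0,1]$ for the nonempty sets $B\subseteq V$ with $|B|<k$. An \emph{ordered edge} $\vec e$ is a bijection from $[k]$ onto an edge $e$, and we put $X_{\vec e}\coloneqq(X_{\vec e(A)})_{A\in\calA_k}$. For a symmetric kernel $U$, the variable $U_e\coloneqq U(X_{\vec e})$ does not depend on the ordering. Define
\[
  R_H^U(\mathbf x)\coloneqq\frac1{k!\,m}\sum_{\vec e}\bbE\Bigl[\,\prod_{f\in E}U_f\Bigm|X_{\vec e}=\mathbf x\Bigr].
\]
For $k=2$ these definitions agree with the earlier ones. Functions of the $k$ vertex coordinates alone, called hyperkernels in~\cite{LiLiu}, are included.

\begin{theorem}\label{thm:hyper}
Let $H$ be a $k$-uniform hypergraph with $k\ge2$ and $m\ge1$ edges. There is $C=C(H)$ such that, for every hypergraphon $W$ and every $p\in(0,1]$,
\begin{equation}\label{eq:hyper}
  \norm{W-p^{1-m}R_H^W}_1\le Cp^{-4m^2}\cut{R_H^W-p^m}.
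\end{equation}
Consequently, all assertions of Theorem~\ref{thm:main} hold for $H$.
\end{theorem}

Note that \eqref{eq:hyper} draws an $L^1$ conclusion from a cut-norm hypothesis. For the triangle in a finite graph, it says that most edges lie in about $p^2n$ triangles.

We now describe the proofs. Li and Liu compare the Gibbs measure of $W$ with the uniform measure by an entropy inequality, and then compute the variance of a sum of logarithms over the edges. We keep this two-step plan but change the reference measure. Their comparison tests the rooted error against $\log W$, which is unbounded and is not a cut-norm test function. Put $U=W/p$ and $q=R_H^U$. We compare the Gibbs measure of $U$ with that of $q$. The logarithm that appears is then $\log(q/U)$, and $q\log(q/U)$ is bounded. The error it is tested against is $R_H^q-q$, which the counting lemma makes small in $L^1$. This shows that $\norm{U-q}_2^2$ is linear in the error, so the quadratic terms in the expansion of the rooted density are harmless. Inverting the linear term proves Theorem~\ref{thm:hyper}.

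For Theorem~\ref{thm:sharp}(i) we expand around the constant graphon, as in Lov\'asz's work on the local Sidorenko problem~\cite{LovaszLocal}. We use Yue's observation~\cite{Yue}, based on Grothendieck's inequality, that only stars and cliques contribute at first order. We then bound these two contributions with the correct power of $p$. The matching examples are Cayley graphs of quadratic forms, in the spirit of Thomason's construction~\cite{Thomason}.

Section~\ref{sec:tools} contains the counting and entropy estimates. Section~\ref{sec:linear} proves Theorems~\ref{thm:main} and~\ref{thm:hyper}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The two counterexamples are in Section~\ref{sec:examples}.

Graphs and hypergraphs are finite and simple, and statements about functions hold almost everywhere. The letter $C$ denotes a positive constant that depends only on $F$ or $H$ and may change from line to line. We identify a function on a finite probability space with the corresponding step function. If $m=1$, then $R_H^W=W$ and the upper bounds above are trivial, so we assume $m\ge2$ in their proofs.

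\section{Counting and entropy reductions}\label{sec:tools}

Fix a $k$-uniform hypergraph $H=(V,E)$ with $m\ge2$ edges. We first record how rooted densities respond to perturbations, and then carry out the entropy comparison.

\subsection{Rooted densities and the cut norm}

For a symmetric kernel $U$, remove the root factor from $R_H^U$ and put
\[
  g^U(\mathbf x)\coloneqq\frac1{k!\,m}\sum_{\vec e}\bbE\Bigl[\,\prod_{f\ne e}U_f\Bigm|X_{\vec e}=\mathbf x\Bigr].
\]
This kernel is symmetric, and $R_H^U=Ug^U$. For every symmetric kernel $\phi$ we have
\begin{equation}\label{eq:dual}
  \sum_{e\in E}\bbE\Bigl[\phi_e\prod_{f\ne e}U_f\Bigr]=m\int\phi\,g^U.
\end{equation}

We use the standard counting lemma in the following form.

\begin{lemma}\label{lem:count}
Let $h$ be a symmetric kernel and let $e\in E$. Let $\Phi$ be a finite product of $[-1,1]$-valued random variables. Suppose that for each factor there is a vertex $i\in e$ such that the factor depends only on the variables $X_B$ with $i\notin B$. Then $|\bbE[h_e\Phi]|\le\cut h$.

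Moreover, if $U$ and $U'$ are symmetric kernels with $|U|,|U'|\le M$, then
\begin{equation}\label{eq:lip}
  \bigl\|g^U-g^{U'}\bigr\|_1\le mM^{m-2}\cut{U-U'}
  \qquad\text{and}\qquad
  \bigl\|g^U-g^{U'}\bigr\|_2\le mM^{m-2}\norm{U-U'}_2.
\end{equation}
\end{lemma}

\begin{proof}
Fix all $X_B$ with $B\not\subseteq e$ and group the factors of $\Phi$ according to the vertex $i$. What remains is one of the integrals in the definition of $\cut h$.

For \eqref{eq:lip}, telescope $\prod_{f\ne e}U_f-\prod_{f\ne e}U'_f$ into $m-1$ terms. Each term consists of one factor $(U-U')_f$ and $m-2$ factors bounded by $M$. The $L^2$ estimate follows because conditional expectation is a contraction. For the $L^1$ estimate, use \eqref{eq:dual} with $\phi=\sgn(g^U-g^{U'})$. In the term containing $(U-U')_f$, every other factor, including $\phi_e$, belongs to an edge that misses a vertex of $f$. So the first assertion applies.
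\end{proof}

For $I\subsetneq[k]$, let $\bbE_I$ be the operator that averages a kernel over all coordinates $x_A$ with $A\not\subseteq I$. These operators are commuting orthogonal projections of $L^2([0,1]^{\calA_k})$. Define
\[
  \calL\coloneqq\frac1{k!\,m}\sum_{\vec e}\sum_{f\ne e}\bbE_{\vec e^{\,-1}(e\cap f)}.
\]
The next lemma shows that $\calL$ is the linear part of $g^{1+w}$ and that adding the identity makes it invertible.

\begin{lemma}\label{lem:linear}
Let $w$ be a symmetric kernel.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item We have $\calL w(\mathbf x)=\frac1{k!\,m}\sum_{\vec e}\sum_{f\ne e}\bbE[w_f\mid X_{\vec e}=\mathbf x]$, and $\bbE[w_ew_f]\ge0$ for all $e,f\in E$.
  \item We have $\norm{\calL w}_2\le m\norm w_2$ and $\norm{\calL w}_1\le m\cut w$. Also $\cut{h\,\calL w}\le m\norm w_\infty\cut h$ for every kernel $h$.
  \item We have $\cut w\le C\cut{w+\calL w}$.
\end{enumerate}
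\end{lemma}

\begin{proof}
Let $f\ne e$ and $I=\vec e^{\,-1}(e\cap f)$. Order $f$ so that $\vec f$ and $\vec e$ agree on $I$. Then $X_{\vec e}$ and $X_{\vec f}$ share exactly the coordinates indexed by subsets of $I$. Hence $\bbE[w_f\mid X_{\vec e}]=(\bbE_Iw)(X_{\vec e})$ and $\bbE[w_ew_f]=\norm{\bbE_Iw}_2^2$. This proves (i).

The operator $\calL$ is a nonnegative combination of the $\bbE_I$ with total weight $m-1$. Since $I\ne[k]$, a bounded function of the coordinates $x_A$ with $A\subseteq I$ can be absorbed into a cut-norm test function. Applying this to $\sgn(\bbE_Iw)$ and to $\bbE_Iw$ gives $\norm{\bbE_Iw}_1\le\cut w$ and $\cut{h\,\bbE_Iw}\le\norm w_\infty\cut h$. This proves (ii).

Finally, a nonnegative combination of finitely many commuting orthogonal projections is self-adjoint and has a finite nonnegative spectrum. Therefore $(\mathrm{Id}+\calL)^{-1}$ is a polynomial in $\calL$ whose coefficients depend only on $H$. By (ii), $\cut{\calL w}\le m\cut w$, so this polynomial is bounded in the cut norm.
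\end{proof}

\subsection{Comparing two Gibbs measures}

From now until the end of Section~\ref{sec:upper}, let $W$ be a hypergraphon, let $p\in(0,1]$, and put
\[
  L\coloneqq1/p,\qquad M\coloneqq L^m,\qquad U\coloneqq W/p,\qquad g\coloneqq g^U,\qquad q\coloneqq Ug,\qquad\delta\coloneqq\cut{q-1}.
\]
Thus $0\le U\le L$, $0\le g\le L^{m-1}$, and $0\le q\le M$. Also $q=p^{-m}R_H^W$, so $\delta=p^{-m}\cut{R_H^W-p^m}$. Since the constant kernel $1$ has $g^1=1$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:gq}
  \norm{g^q-1}_1\le mM^{m-2}\delta.
\end{equation}
Let $v\coloneqq\log g$ where $g>0$, and let $v\coloneqq0$ elsewhere. The following estimate is the central step.

\begin{proposition}\label{prop:entropy}
We have $\int qv^2\le CM^m\delta$.
\end{proposition}

\begin{proof}
Put $\lambda\coloneqq1+\log L$. Although $v$ may be unbounded, the bounds on $U$ and $g$ give
\begin{equation}\label{eq:qv}
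  q|v|^j\le Lg|v|^j\le CM\lambda^j
  \qquad\text{for }j=1,2.
\end{equation}
Consider the random variables
\[
  P\coloneqq\prod_{e\in E}U_e,\qquad Q\coloneqq\prod_{e\in E}q_e,\qquad\text{and}\qquad S\coloneqq\sum_{e\in E}v(X_{\vec e}),
\]
where each edge is given one ordering. Taking $\phi=U\mathbf 1_{\{g=0\}}$ in \eqref{eq:dual} shows that almost surely $P=0$ whenever some $g_e$ vanishes. Hence $Q=Pe^S$ almost surely.

By \eqref{eq:dual} and monotone convergence, $\bbE[P|S|]\le m\int q|v|<\infty$ and $\bbE[PS]=m\int qv$. Applying \eqref{eq:dual} to $q$ in place of $U$, with $\phi=qv$, gives $\bbE[QS]=m\int qv\,g^q$. By \eqref{eq:gq} and \eqref{eq:qv},
\[
  \bbE[(Q-P)S]=m\int qv\,(g^q-1)\le CM^{m-1}\lambda\delta.
\]
The left side is the symmetrized relative entropy of the two unnormalized Gibbs measures. For real $s$ we have $(1-e^{-s})s\ge s^2/(1+\max\{s,0\})$. Since $S\le m^2\log L$ and $Q-P=Q(1-e^{-S})$, it follows that
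\begin{equation}\label{eq:QS}
  \bbE[QS^2]\le CM^{m-1}\lambda^2\delta.
\end{equation}

We now bound the same quantity from below. Expanding the square gives
\[
  \bbE[QS^2]=m\int qv^2g^q+\sum_{e\ne f}\bbE\Bigl[(qv)_e(qv)_f\prod_{e'\ne e,f}q_{e'}\Bigr].
\]
By \eqref{eq:gq} and \eqref{eq:qv}, the first term is at least $m\int qv^2-CM^{m-1}\lambda^2\delta$. In each remaining term, replace the factors $q_{e'}$ by $1$ one at a time. By Lemma~\ref{lem:count}, this changes the term by at most $C(M\lambda)^2M^{m-3}\delta$. The result is $\bbE[(qv)_e(qv)_f]$, which is nonnegative by Lemma~\ref{lem:linear}(i). Therefore
\[
  m\int qv^2\le\bbE[QS^2]+CM^{m-1}\lambda^2\delta.
\]
Now use \eqref{eq:QS} and $\lambda^2\le CM$.
\end{proof}

Proposition~\ref{prop:entropy} says nothing about the region where $g=0$, which in a finite graph consists of edges lying in no copy of $H$. Monotonicity of $g^U$ in $U$ takes care of this region.

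\begin{proposition}\label{prop:L2}
We have $\norm{U-q}_2^2\le CM^{3m-2}\delta$.
\end{proposition}

\begin{proof}
Where $q>U$ we have $g>1$ and $q-U=q(1-1/g)\le qv$. Hence
\[
  \norm{(q-U)_+}_2^2\le M\int qv^2\le CM^{m+1}\delta.
\]
Put $U'\coloneqq\min\{U,q\}$, so that $q-U'=(q-U)_+$. Since $0\le U'\le U$, we have $g\ge g^{U'}$. By \eqref{eq:lip},
\[
  \norm{(1-g)_+}_2\le\bigl\|1-g^{U'}\bigr\|_2\le\norm{1-g^q}_2+mM^{m-2}\norm{(q-U)_+}_2.
\]
As $|1-g^q|\le M^{m-1}$, estimate \eqref{eq:gq} gives $\norm{1-g^q}_2^2\le mM^{2m-3}\delta$. Thus $\norm{(1-g)_+}_2^2\le CM^{3m-3}\delta$. Finally, $(U-q)_+=U(1-g)_+$ and $U^2\le M$. Adding the bounds for the two signs proves the claim.
\end{proof}

\section{Linear stability for graphons and hypergraphons}\label{sec:linear}

Proposition~\ref{prop:L2} bounds $U-q$ by a multiple of $\sqrt\delta$. It also shows that the terms quadratic in $U-q$ have order $\delta$, and this lets us remove the square root.

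\begin{proposition}\label{prop:L1}
We have $\norm{U-q}_1\le CM^{4m-3}\delta$.
\end{proposition}

\begin{proof}
Put $w\coloneqq U-q$, so $|w|\le M$. The kernels $U$ and $1+w$ differ by $q-1$, so \eqref{eq:lip} gives $\norm{g-g^{1+w}}_1\le CM^{m-2}\delta$. Expand the products $\prod_{f\ne e}(1+w_f)$ in the definition of $g^{1+w}$. By Lemma~\ref{lem:linear}(i), the terms with at most one factor $w_f$ contribute $1+\calL w$. By the Cauchy--Schwarz inequality, each other term has $L^1$ norm at most $M^{m-3}\norm w_2^2$. Proposition~\ref{prop:L2} therefore gives
\[
  g=1+\calL w+\xi,
  \qquad\text{where}\qquad
  \norm\xi_1\le CM^{4m-5}\delta.
\]
Since $w=U(1-g)$, we obtain
\begin{equation}\label{eq:w}
  w=-U\calL w-U\xi.
\end{equation}
Substituting $U=1+(q-1)+w$ in the first term on the right yields
\[
  w+\calL w=-(q-1)\calL w-w\,\calL w-U\xi.
\]
By Lemma~\ref{lem:linear}(ii), the first term on the right has cut norm at most $mM\delta$, and the second has $L^1$ norm at most $m\norm w_2^2\le CM^{3m-2}\delta$. The third has $L^1$ norm at most $CM^{4m-4}\delta$. Since $3m-2\le4m-4$, Lemma~\ref{lem:linear}(iii) gives $\cut w\le CM^{4m-4}\delta$. Returning to \eqref{eq:w}, we conclude that
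\[
  \norm w_1\le L\bigl(m\cut w+\norm\xi_1\bigr)\le CM^{4m-3}\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyper}]
We have $W-p^{1-m}R_H^W=p(U-q)$ and $\delta=M\cut{R_H^W-p^m}$. Since $M^{4m-2}\le p^{-4m^2}$, Proposition~\ref{prop:L1} gives \eqref{eq:hyper}. Now write
\[
  W-p=\bigl(W-p^{1-m}R_H^W\bigr)+p^{1-m}\bigl(R_H^W-p^m\bigr).
\]
The cut norm is at most the $L^1$ norm, so the triangle inequality gives both estimates of Theorem~\ref{thm:main}. If $R_H^W$ is constant, then it equals its integral $t(H,W)$. When this is positive, take $p=t(H,W)^{1/m}$.
\end{proof}

We now pass to finite structures. Call $\calK\subseteq[n]^k$ a \emph{cylinder intersection} if it is the intersection of $k$ sets such that membership in the $i$th set does not depend on the $i$th coordinate. For $k=2$ these are the products $X\times Y$.

\begin{corollary}\label{cor:hyperclique}
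Let $s\ge k\ge2$, $m=\binom sk$, and $p\in(0,1]$, and let $G$ be a $k$-uniform hypergraph on $[n]$. Suppose that, for every cylinder intersection $\calK$, the number of ordered $s$-cliques of $G$ whose first $k$ vertices form a tuple in $\calK$ is $p^m|\calK|n^{s-k}\pm\eta n^s$. Then every cylinder intersection $\calK$ contains $p|\calK|\pm Cp^{-4m^2}\eta n^k$ ordered edges of $G$, where $C=C(s,k)$.
\end{corollary}

\begin{proof}
Let $H$ be the complete $k$-uniform hypergraph on $s$ vertices, and let $W$ be the step function of $G$ on the vertex coordinates. Every homomorphism from $H$ to $G$ is injective. Hence $R_H^W$ is a step function of the vertex coordinates, and its integral over the cells in $\calK$ is $n^{-s}$ times the count in the hypothesis. By multilinearity, the cut norm of such a step function is attained by $\pm1$-valued step functions of the vertex coordinates. Each of these is a difference of two indicators, so $\cut{R_H^W-p^m}\le2^k\eta$. Apply Theorem~\ref{thm:hyper}.
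\end{proof}

The case $k=2$ is the first assertion of Corollary~\ref{cor:clique}. The second follows in the same way from Theorem~\ref{thm:sharp}(i). The case $(k,s)=(3,4)$ is a quantitative form of the statement that the tetrahedron is $3$-forcing, another problem proposed in \cite[Section~5]{ReiherSchacht}; the corresponding exact statement for hypergraphons is in \cite[Theorem~1.2]{LiLiu}.

\section{The sharp dependence on the density}\label{sec:sharp}

In this section $k=2$ and $H=F$. The upper bound and the construction both come down to the contribution of the largest cliques of $F$.

\subsection{The upper bound}\label{sec:upper}

By Theorem~\ref{thm:main} and the hypothesis of Theorem~\ref{thm:sharp}(i), we may assume $0<\delta\le1$. Write $O^*(t)$ for a quantity of absolute value at most $CL^Ct$. Put $h\coloneqq U-1$ and $d(x)\coloneqq\int U(x,y)\,dy$. Then $|h|\le L$, and Proposition~\ref{prop:L1} gives
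\begin{equation}\label{eq:apriori}
  \norm{U-q}_1=O^*(\delta)
  \qquad\text{and}\qquad
  \cut h=O^*(\delta).
\end{equation}
For a subgraph $J$ of $F$ and weights $\varphi_i\colon[0,1]\to[-1,1]$, define
\[
  t(J,h;\bphi)\coloneqq\int\prod_{ij\in E(J)}h(x_i,x_j)\prod_{i\in V(J)}\varphi_i(x_i)\,dx_i.
\]
All estimates below are uniform in the weights.

We use Grothendieck's inequality in the following form. If $\kappa$ is a bounded kernel and $x\mapsto A_x$ and $y\mapsto B_y$ are bounded measurable maps into a real separable Hilbert space, then
\begin{equation}\label{eq:groth}
  \left|\int\kappa(x,y)\langle A_x,B_y\rangle\,dxdy\right|\le2\cut\kappa\,\sup_x\norm{A_x}\,\sup_y\norm{B_y}.
\end{equation}
See Alon and Naor~\cite{AlonNaor} for the matrix version, from which this follows by approximation with step functions.

\begin{lemma}\label{lem:AB}
Let $\alpha$ and $\beta$ be kernels bounded by $O^*(1)$, and put
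\[
  A(x,y)\coloneqq\int h(x,z)\alpha(z,y)\,dz
  \qquad\text{and}\qquad
  B(x,y)\coloneqq\int h(y,z)\beta(z,x)\,dz.
\]
Then $\int|AB|=O^*(\delta^{3/2})$.
\end{lemma}

\begin{proof}
For each $x$, the function $B(x,\cdot)$ is bounded by $O^*(1)$ and has $L^1$ norm at most $\norm\beta_\infty\cut h$. Hence $\norm{B(x,\cdot)}_2=O^*(\delta^{1/2})$ uniformly in $x$. Let $\theta_x\coloneqq A(x,\cdot)/\norm{A(x,\cdot)}_2$, with $\theta_x\coloneqq0$ when the denominator vanishes. By \eqref{eq:groth},
\[
  \int\norm{A(x,\cdot)}_2\,dx=\int h(x,z)\langle\theta_x,\alpha(z,\cdot)\rangle\,dxdz=O^*(\delta).
\]
Apply the Cauchy--Schwarz inequality in $y$ and integrate over $x$.
\end{proof}

The next lemma is due to Yue~\cite[Lemma~2.8]{Yue} with exponent $5/4$, which would also suffice here. We include a short proof.

\begin{lemma}\label{lem:other}
If $J$ has no isolated vertices and is neither a star nor a clique, then $t(J,h;\bphi)=O^*(\delta^{3/2})$.
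\end{lemma}

\begin{proof}
We claim that $J$ has disjoint edges $ua$ and $u'b$ with $uu'\notin E(J)$. Otherwise any two nonadjacent vertices are leaves with the same neighbor. Since $J$ is not a clique, there is then a leaf $u$, with neighbor $a$ say. Every vertex other than $u$ and $a$ is nonadjacent to $u$, and so is a leaf attached to $a$. Thus $J$ is a star, a contradiction.

Fix all variables except $x_u,x_{u'},x_a,x_b$. Since $uu'$ is not an edge, the integrals over $x_u$ and $x_{u'}$ separate. They give functions $A(x_a,x_b)$ and $B(x_a,x_b)$ of the form in Lemma~\ref{lem:AB}. The remaining factors are bounded by $O^*(1)$, so that lemma completes the proof.
\end{proof}

Stars contribute at first order, but with a constant independent of $p$.

\begin{lemma}\label{lem:star}
If $J\subseteq F$ is a star with $s\ge2$ edges, then $|t(J,h;\bphi)|\le C\delta+O^*(\delta^{3/2})$.
\end{lemma}

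\begin{proof}
Let $|\varphi|\le1$, and put $b(z)\coloneqq\int h(z,y)\varphi(y)\,dy$. By H\"older's inequality, it suffices to prove the stated bound for $\int|b|^s$. Let $Z\coloneqq\{z\colon|b(z)|>\delta^{1/2}\}$. Since $\norm b_1\le\cut h$, the set $Z$ has measure $O^*(\delta^{1/2})$, and the integral of $|b|^s$ outside $Z$ is $O^*(\delta^{3/2})$.

Write $d_a$ for the degree of $a$ in $F$, let $\Delta\ge s$ be the maximum degree, and put
\[
  \pi(t)\coloneqq\frac1{2m}\sum_{a\colon d_a\ge1}d_at^{d_a-1}
  \qquad\text{and}\qquad
  D_\varphi(z)\coloneqq\pi(d(z))\int U(z,y)\varphi(y)\,dy-\int\varphi.
\]
In $\int r_{ab}^U(z,y)\varphi(y)\,dy$, replace $U$ by $1$ on each edge not containing $a$. By Lemma~\ref{lem:count} and \eqref{eq:apriori}, the error is $O^*(\delta)$ uniformly in $z$. Averaging over $(a,b)$ gives
\[
  \int(q(z,y)-1)\varphi(y)\,dy=D_\varphi(z)+O^*(\delta).
\]
The left side has $L^1$ norm at most $\delta$. Hence $\int_Z|D_\varphi|\le\delta+O^*(\delta^{3/2})$. The same holds for $D_1=d\,\pi(d)-1$, which corresponds to the constant weight $1$.

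It remains to show that $|b|^s\le C(|D_\varphi|+|D_1|)$ pointwise. The function $\pi$ is nondecreasing on $[0,\infty)$ and $\pi(1)=1$, so $|1-\pi(d)|\le|D_1|$. Therefore
\[
  |b|\,\pi(d)=\Bigl|D_\varphi+(1-\pi(d))\int\varphi\Bigr|\le|D_\varphi|+|D_1|.
\]
Also $|b|\le1+d$. Where $d\ge1/2$, we have $(1+d)^{\Delta-1}\le C\pi(d)$, so $|b|^s\le C|b|\,\pi(d)$. Where $d<1/2$, we have $|D_1|\ge1/2$ and $|b|^s\le2^\Delta$. This proves the pointwise bound.
\end{proof}

For cliques, a bound in terms of $\cut h$ would be circular. We use the $L^1$ estimate in \eqref{eq:apriori} to exchange one factor $h$ for $q-1$.

\begin{lemma}\label{lem:clique}
If $J\subseteq F$ is a clique on $j\ge3$ vertices, then $|t(J,h;\bphi)|\le CL^{j-2}\delta+O^*(\delta^{5/4})$.
\end{lemma}

\begin{proof}
Let $V(J)=[j]$. For $\mathbf z=(z_3,\ldots,z_j)$ put $G(\mathbf z)\coloneqq\prod_i\varphi_i(z_i)\prod_{i<l}h(z_i,z_l)$, where all indices lie in $\{3,\ldots,j\}$. Then $t(J,h;\bphi)=\int hT$ for
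\[
  T(x,y)\coloneqq\varphi_1(x)\varphi_2(y)\int G(\mathbf z)\prod_ih(x,z_i)h(y,z_i)\,d\mathbf z.
\]
With $z_4,\ldots,z_j$ fixed, the integral over $z_3$ is a bounded multiple of $\int h(x,z)\gamma(z)h(z,y)\,dz$, where the multiplier and $\gamma$ are $O^*(1)$. This function has both of the forms in Lemma~\ref{lem:AB}. That lemma and Minkowski's inequality give $\norm T_2=O^*(\delta^{3/4})$.

Let $Y\coloneqq\{x\colon d(x)\le2\}$. Its complement has measure at most $\norm{d-1}_1\le\cut h$. Put $h'\coloneqq(q-1)\mathbf 1_{Y\times Y}$. By \eqref{eq:apriori}, $h-h'$ has $L^1$ norm $O^*(\delta)$. It is bounded by $O^*(1)$, so its $L^2$ norm is $O^*(\delta^{1/2})$. Hence
\[
  t(J,h;\bphi)=\int h'T+O^*(\delta^{5/4}).
\]
Now $T(x,y)=\langle A_x,B_y\rangle$ in $L^2([0,1]^{j-2})$, where
\[
  A_x\coloneqq\varphi_1(x)|G|^{1/2}\prod_ih(x,z_i)
  \qquad\text{and}\qquad
  B_y\coloneqq\varphi_2(y)\sgn(G)|G|^{1/2}\prod_ih(y,z_i).
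\]
Use $|h|\le1+U$ and $h^2\le L(1+U)$, and then replace each factor $1+U(z_i,z_l)$ by $2$ using Lemma~\ref{lem:count}. For $x\in Y$ this gives
\[
  \norm{A_x}^2\le L^{j-2}\int\prod_i\bigl(1+U(x,z_i)\bigr)\prod_{i<l}\bigl(1+U(z_i,z_l)\bigr)\,d\mathbf z
  \le2^{\binom{j-2}2}(3L)^{j-2}+O^*(\delta).
\]
The same bound holds for $\norm{B_y}^2$ when $y\in Y$. Applying \eqref{eq:groth} to $q-1$ and the vectors $\mathbf 1_Y(x)A_x$ and $\mathbf 1_Y(y)B_y$, we obtain $|\int h'T|\le CL^{j-2}\delta+O^*(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Let $|\varphi|,|\varphi'|\le1$. In $\int q(x,y)\varphi(x)\varphi'(y)\,dxdy$, expand $\prod_{e\in E}(1+h_e)$ over the subsets of $E$. The empty set contributes $\int\varphi\int\varphi'$. By Lemma~\ref{lem:linear}(i), the single edges contribute $\int(h+\calL h)(x,y)\varphi(x)\varphi'(y)\,dxdy$. Every other term is a weighted density $t(J,h;\bphi)$ of a subgraph with at least two edges, and its isolated vertices contribute factors in $[-1,1]$. Lemmas~\ref{lem:other}, \ref{lem:star}, and~\ref{lem:clique} cover all these terms. Taking the supremum over $\varphi$ and $\varphi'$ and using Lemma~\ref{lem:linear}(iii), we get
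\[
  \cut h\le C\cut{h+\calL h}\le CL^{\omega-2}\delta+CL^C\delta^{5/4}.
\]
With suitable constants in the hypothesis of the theorem, the last term is at most $\delta$. Finally, $\cut{W-p}=p\cut h$ and $\delta=p^{-m}\cut{R_F^W-p^m}$.
\end{proof}

\subsection{Quadratic forms and the lower bound}

In the following construction, the cliques of $F$ raise $t(F,W)$ by much more than they disturb the nontrivial Fourier coefficients of the rooted densities.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
If $\omega=2$ or $p>1/3$, take the constant graphons $W_n\coloneqq p(1-1/n)$. Then $0<\eta_n\le mp^m/n$, so $\cut{W_n-p}\ge p^{1-m}\eta_n/m$. This is enough because $p^{2-\omega}\le3^{\omega-2}$.

Now let $\omega\ge3$ and $p\le1/3$. By Bertrand's postulate there is a prime $\ell\ge3$ with $1/(2p)\le\ell\le1/p$. Let $\psi$ be a nontrivial additive character of $\F_\ell$. On $\F_\ell^n\times\F_\ell^n$ with the uniform measure, define
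\[
  U_n\bigl((u,v),(u',v')\bigr)\coloneqq\sum_{a\in\F_\ell}\psi\bigl(a\,(u-u')\cdot(v-v')\bigr).
\]
This symmetric kernel takes the values $0$ and $\ell$. Below, $n\to\infty$ and the implied constants depend on $F$ and $\ell$.

For $\mathbf a\in\F_\ell^E$, let $\Lambda_{\mathbf a}\coloneqq\sum_{ij\in E}a_{ij}(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^{\mathsf T}$, where $(\mathbf e_i)$ is the standard basis of $\F_\ell^V$. The map $\mathbf a\mapsto\Lambda_{\mathbf a}$ is injective. For independent uniform $\mathbf u,\mathbf v\in\F_\ell^V$ we have $\bbE\,\psi(\mathbf u^{\mathsf T}\Lambda_{\mathbf a}\mathbf v)=\ell^{-\rk\Lambda_{\mathbf a}}$. Expanding the product over the edges and separating the $n$ coordinates gives
\[
  t_n\coloneqq t(F,U_n)=\sum_{\mathbf a}\ell^{-n\rk\Lambda_{\mathbf a}}=1+N\ell^{-n}+O(\ell^{-2n}),
\]
where $N$ counts the matrices $\Lambda_{\mathbf a}$ of rank one. In the same way, $\int U_n=1+(\ell-1)\ell^{-n}$.

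There are $m(\ell-1)$ rank-one matrices for which $\mathbf a$ is supported on one edge. To find more, fix an $\omega$-clique of $F$. Consider the vectors $\mathbf y$ whose support is exactly this clique, whose first nonzero entry is $1$, and whose entries sum to zero. There are at least $(\ell-1)^{\omega-3}(\ell-2)$ of them. For $\theta\in\F_\ell\setminus\{0\}$, the matrices $\theta\mathbf y\mathbf y^{\mathsf T}$ are distinct, and each equals $\Lambda_{\mathbf a}$ with $a_{ij}=-\theta y_iy_j$. Hence
\[
  N'\coloneqq N-m(\ell-1)\ge(\ell-1)^{\omega-2}(\ell-2).
\]

Fix $ij\in E$. The function $r_{ij}^{U_n}$ depends only on the difference of its arguments, so $\cut{r_{ij}^{U_n}-t_n}$ is at most the largest modulus of a nontrivial Fourier coefficient. The coefficient at $(\xi,\zeta)\ne(0,0)$ is
\[
  \sum_{\mathbf a}\prod_{r=1}^n\bbE\,\psi\bigl(\mathbf u^{\mathsf T}\Lambda_{\mathbf a}\mathbf v+\xi_r(u_i-u_j)+\zeta_r(v_i-v_j)\bigr).
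\]
Averaging first over $\mathbf u$ shows that the $r$th factor has modulus at most $\ell^{-\rk\Lambda_{\mathbf a}}$. It also shows that, if $\xi_r\ne0$, the factor vanishes unless $\mathbf e_i-\mathbf e_j$ lies in the image of $\Lambda_{\mathbf a}$. By symmetry the same is true if $\zeta_r\ne0$. The only symmetric matrices of rank at most one with $\mathbf e_i-\mathbf e_j$ in their image are the $\ell-1$ nonzero multiples of $(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^{\mathsf T}$. Therefore
\[
  \cut{r_{ij}^{U_n}-t_n}\le(\ell-1)\ell^{-n}+O(\ell^{-2n}).
\]

Put $W_n\coloneqq p\,t_n^{-1/m}U_n$. This is a graphon because $t_n\ge1$ and $p\ell\le1$. Its rooted densities are $p^mr_{ij}^{U_n}/t_n$, so
\[
  \eta_n\le p^m(\ell-1+o(1))\ell^{-n},
  \qquad\text{while}\qquad
  \cut{W_n-p}\ge p-\int W_n=p\,(N'/m+o(1))\ell^{-n}.
\]
For large $n$ we have $W_n\ne p$, so $\eta_n>0$ by Theorem~\ref{thm:main}. The ratio $\cut{W_n-p}/\eta_n$ is at least $p^{1-m}(\ell-1)^{\omega-3}(\ell-2)/m-o(1)$. Since $\ell-2\ge\ell/3\ge1/(6p)$, this is at least $cp^{3-m-\omega}$ for all large $n$.
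\end{proof}

\section{Single edges and large errors}\label{sec:examples}

We finish with the two counterexamples stated in the introduction.

\subsection{A single rooted edge}

The first example is an antiferromagnetic Ising model in which the two roots are uncorrelated.

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Split $[0,1]$ into two halves. For $t\in(0,1]$, let $W_t$ equal $t$ inside each half and $1$ between them. For $\sigma\in\{\pm1\}^V$, let $\iota(\sigma)\coloneqq\sum_{ij\in E}(1+\sigma_i\sigma_j)/2$ be the number of uncut edges. The function $r_{ab}^{W_t}$ takes one value when its arguments lie in the same half and one when they do not. The difference of these values is a positive multiple of
\[
  D(t)\coloneqq\sum_\sigma\sigma_a\sigma_b\,t^{\iota(\sigma)}.
\]
We have $D(1)=0$ and $D'(1)=2^{|V|-1}>0$, so $D$ is negative just to the left of $1$. The maximum cuts give the lowest power of $t$ in $D$, and its coefficient is positive by hypothesis. Thus $D$ is positive near $0$ and has a root $t\in(0,1)$. Take $W=W_t$.
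\end{proof}

\noindent\emph{Remark.}
For the middle edge of $K_4$ minus an edge, the two values are $t(1+t^2)^2/4$ and $t^2$. They agree at the real root of $t^3+t^2+3t-1$, which is about $0.296$.

\subsection{Large errors for the triangle}

The second example has a dense triangle-free part and a sparse part. We choose the sparse part so that the leading error caused by the dense part cancels.

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Put $s\coloneqq\rho/(1-\rho)\le1/3$, and let $N$ be large. Give $X\coloneqq\{0,1\}^N$ the product measure $\nu$ in which each coordinate equals $1$ with probability $\rho$, and give $Z\coloneqq[N]$ the uniform measure. Our vertex space is $X\sqcup Z$, where the two parts have total weights $2/3$ and $1/3$.

Let $\chi(x_i)\coloneqq(x_i-\rho)/\sqrt{\rho(1-\rho)}$. For $-s\le\sigma\le1$, consider the noise kernel
\[
  K_\sigma(x,x')\coloneqq\prod_{i=1}^N\bigl(1+\sigma\chi(x_i)\chi(x_i')\bigr).
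\]
It is the density of a coupling of $\nu$ with itself in which the coordinate pairs are independent, and $x_i=x_i'=1$ has probability $\rho^2(1+\sigma/s)$. The orthonormal functions $\prod_{i\in I}\chi(x_i)$ are its eigenfunctions, with eigenvalues $\sigma^{|I|}$. The kernel $\frac34K_{-s}+\frac14K_{3s}$ therefore has eigenvalue $0$ when $|I|=1$, and eigenvalues of modulus at most $3s^2$ when $|I|\ge2$. Hence, on $(X,\nu)$,
\begin{equation}\label{eq:noise}
  \cut{\tfrac34K_{-s}+\tfrac14K_{3s}-1}\le3s^2.
\end{equation}

Let $\Gamma(x,x')\coloneqq\prod_i\gamma(x_i,x_i')$, where $\gamma(0,0)=1$, $\gamma(1,1)=0$, and $\gamma(0,1)=\gamma(1,0)=\sqrt{(1-\rho)/(1-3\rho)}$. Under the probability measure proportional to $\Gamma(x,x')\Gamma(x,x'')\Gamma(x',x'')\,d\nu^3$, the triples $(x_i,x_i',x_i'')$ are independent. Each equals $100$, $010$, or $001$ with probability $\rho$ apiece, and $000$ otherwise. So the pair $(x,x')$ has density $K_{-s}$.

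For constants $a,b,c>0$ and small $p>0$, define a graphon by
\[
  W(x,z)\coloneqq x_z,\qquad
  W(x,x')\coloneqq ap\,\Gamma(x,x')+bp^3K_{3s}(x,x'),\qquad\text{and}\qquad
  W(z,z')\coloneqq cp^3,
\]
where $x,x'\in X$ and $z,z'\in Z$. Keep $N$ fixed and let $p\to0$. Since $\Gamma(x,x')x_zx_z'=0$, the triangle weights of types $XXX$, $XXZ$, and $XZZ$ are
\[
  a^3p^3\,\Gamma(x,x')\Gamma(x,x'')\Gamma(x',x'')+o(p^3),\qquad
  bp^3K_{3s}(x,x')x_zx_z',\qquad\text{and}\qquad
  cp^3x_zx_{z'}.
\]
Type $ZZZ$ has weight $O(p^9)$. Choose $a,b,c$ so that each of the first three types contributes $(1/3+o(1))p^3$ to $t(K_3,W)$. Then $p^{-3}R_{K_3}^W$ converges to the density $q_N$ of the pair marginal of a symmetric probability measure on triples.

The block $X\times X$ has measure $4/9$, and it receives mass $1/3$ from type $XXX$ and $1/9$ from type $XXZ$. The block $X\times Z$ has measure $2/9$, and it receives $1/9$ from each mixed type. The block $Z\times Z$ has measure $1/9$, and it receives $1/9$ from type $XZZ$. Writing $\bar x\coloneqq\frac1N\sum_ix_i$, we find
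\begin{gather*}
  q_N(x,x')=\frac34K_{-s}(x,x')+\frac14K_{3s}(x,x')\,\frac{\sum_ix_ix_i'}{4\rho^2N},\\
  q_N(x,z)=\frac{x_z}{2\rho}+\frac{x_z\bar x}{2\,\bbE_\nu[\bar x^2]},
  \qquad\text{and}\qquad
  q_N(z,z')=\frac{\bbE_\nu[x_zx_{z'}]}{\bbE_\nu[\bar x^2]}.
\end{gather*}
Now let $N\to\infty$. By the law of large numbers, these functions are within $o(1)$ in $L^1$ of $\frac34K_{-s}+\frac14K_{3s}$, of $x_z/\rho$, and of $1$, respectively. For $|\varphi|\le1$, the variable $\frac1N\sum_z\varphi(z)(x_z/\rho-1)$ has mean zero and variance at most $1/(\rho N)$. So $x_z/\rho-1$ tends to zero in the cut norm. Together with \eqref{eq:noise}, this gives
\[
  \cut{q_N-1}\le\tfrac49\cdot3s^2+o(1).
\]
Since $s\le4\rho/3$, we can fix $N$ with $\cut{q_N-1}<3\rho^2$. For small $p$ we then have $\cut{R_{K_3}^W-p^3}\le3\rho^2p^3$. On the other hand, $\int W\to4\rho/9$ as $p\to0$, so $\cut{W-p}\ge\rho/3$ for small $p$.
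\end{proof}

\end{document}
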